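\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\aA}{\mathcal A}
\newcommand{\bB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\dD}{\mathcal D}
\newcommand{\fF}{\mathcal F}
\newcommand{\iI}{\mathcal I}
\newcommand{\jJ}{\mathcal J}
\newcommand{\nN}{\mathcal N}
\newcommand{\pP}{\mathcal P}
\newcommand{\rR}{\mathcal R}
\newcommand{\tT}{\mathcal T}
\newcommand{\uU}{\mathcal U}
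\newcommand{\wo}{\wp(\omega)}
\newcommand{\Fs}{\mathbb F_\sigma}
\newcommand{\CH}{\textup{\textsf{CH}}}
\newcommand{\ZFC}{\textup{\textsf{ZFC}}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Borel Boolean algebras and the Continuum Hypothesis]{The Nikodym and Grothendieck properties of Borel Boolean algebras and the Continuum Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define an $\Fs$ Boolean subalgebra of $\wo$ which has the Grothendieck property, and which has the Nikodym property if and only if the Continuum Hypothesis fails. Under \CH, Talagrand's separation of the two properties is thus realized by an explicit algebra of the least possible Borel complexity. We also define an $\Fs$ ideal on $\omega$ for which each of the two properties is equivalent to the failure of \CH. Consequently, no projective criterion, such as those known for analytic P-ideals, provably characterizes either property of $\Fs$ ideals. Finally, we show in \ZFC\ that neither property can be characterized by any condition which quantifies only over countable families of elements of the algebra.
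\end{abstract}

\maketitle

\section{Introduction}

In this paper a \emph{measure} on a Boolean algebra $\aA$ is a bounded finitely additive real-valued function on $\aA$. A sequence $(\mu_n)$ of measures is \emph{pointwise null} if $\mu_n(A)\to0$ for all $A\in\aA$.

\begin{definition}
A Boolean algebra has the \emph{Nikodym property} if all pointwise null sequences of measures on it are bounded in the variation norm. It has the \emph{Grothendieck property} if all bounded pointwise null sequences of measures on it are weakly null.
\end{definition}

By the classical theorems of Nikodym, And\^o, and Grothendieck, $\sigma$-completeness implies both properties. A non-trivial convergent sequence in the Stone space rules out both. Two problems have shaped the subject: how the properties are related, and how they can be recognized from the structure of the algebra.

Concerning the first problem, Schachermayer \cite{Sch} showed that the Nikodym property does not imply the Grothendieck property. The converse implication was refuted by Talagrand \cite{Tal} under the Continuum Hypothesis (\CH), later by Sobota and Zdomskyy \cite{SZd} under Martin's axiom, and in a generic extension by G\l odkowski and Widz \cite{GW}. These three algebras come from transfinite recursions or from forcing.

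Sobota and \.Zuchowski \cite{SZ} studied the problem for \emph{definable} algebras, that is, for subalgebras of $\wo$ which are Borel subsets of the Cantor space. They found $\mathfrak c$ many $\mathbb F_{\sigma\delta}$ algebras with the Nikodym property and without the Grothendieck property. Their examples have the form
\[\aA_\iI=\{A\sub\omega\colon A\in\iI\text{ or }\omega\sm A\in\iI\}\]
for an ideal $\iI$, and they proved that no algebra of this form separates the properties in the other direction. One might expect that no Borel algebra does. Our first theorem shows otherwise.

\begin{mainthm}\label{thm:A}
There is an $\Fs$ Boolean subalgebra $\aA$ of $\wo$ such that:
\begin{enumerate}
\item $\aA$ has the Grothendieck property;
\item $\aA$ has the Nikodym property if and only if \CH\ fails.
\end{enumerate}
In particular, under \CH\ there is a Borel Boolean algebra with the Grothendieck property and without the Nikodym property.
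\end{mainthm}

The definition of $\aA$ is explicit and involves no set-theoretic assumption. \CH\ is used only to produce an unbounded sequence of measures on $\aA$. The complexity is optimal: a $\mathbb G_\delta$ subalgebra of $\wo$ is a closed subgroup of $2^\omega$, so it is closed under arbitrary unions and has both properties. We stress that Theorem \ref{thm:A} does not separate the two properties in \ZFC.

\medskip

The second problem goes back to Diestel \cite{Die73}. For ideals, the Nikodym property has been studied since the work of Drewnowski, Florencio, and Pa\'ul \cite{DFP}. Gonz\'alez and Kania \cite[Problem 9]{GK} asked for a description of those $\iI$ for which the space $c_{0,\iI}$ of bounded $\iI$-null sequences is a Grothendieck space, equivalently, for which $\aA_\iI$ has the Grothendieck property (see also \cite{RU}).

There are good answers in special cases. A P-ideal has the Nikodym property precisely when no summable ideal contains it \cite{DP}. For finitely supported measures, both properties are governed by the Kat\v etov order (see \cite{MS} and \cite[Sections 5 and 7]{SZ}). We show that nothing of this kind is possible for all $\Fs$ ideals.

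\begin{mainthm}\label{thm:B}
There is an $\Fs$ ideal $\iI$ on $\omega$ for which the following are equivalent:
\begin{enumerate}
\item $\aA_\iI$ (equivalently, $\iI$) has the Nikodym property;
\item $\aA_\iI$ has the Grothendieck property;
\item the Stone space of $\aA_\iI$ has no non-trivial convergent sequences;
\item \CH\ fails.
\end{enumerate}
\end{mainthm}

\begin{maincor}\label{cor:C}
If \ZFC\ is consistent, then no formula of second-order arithmetic provably in \ZFC\ defines the set of codes of $\Fs$ ideals with the Nikodym property. The same holds for the Grothendieck property.
\end{maincor}

For general Boolean algebras, the search for a characterization has produced a long list of sufficient conditions. They include the interpolation property \cite{See}, subsequential completeness \cite{Hay}, and the subsequential interpolation property \cite{Fre}. All of these are sentences of the logic $L_{\infty\omega_1}$, which allows conjunctions and disjunctions of any size and quantification over countable sequences of elements. The next theorem, proved in \ZFC, says that no such sufficient condition is also necessary.

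\begin{mainthm}\label{thm:D}
There are Boolean algebras $\bB_1$ and $\bB_2$ satisfying the same sentences of $L_{\infty\omega_1}$ such that $\bB_2$ has both the Nikodym property and the Grothendieck property, while $\bB_1$ has neither.
\end{mainthm}

Let us describe the method. Given an antichain $(H_n)$ and elements $A_n\le H_n$, one would like an element which agrees with $A_n$ on $H_n$ for every $n$. We adjoin instead a whole family of candidates, and require only that at each point of $H_n$ few of them are wrong. We use two meanings of ``few''.

The first is defined by slaloms. It gives the Grothendieck property, yet leaves enough freedom for a variant of Talagrand's construction. The second is defined by sparse graphs. It gives both properties if the graph has at least $\omega_2$ vertices, and can always be satisfied by finite joins if it has at most $\omega_1$ vertices. This rests on the idea behind the Erd\H os--Kakutani theorem \cite{EK}.

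To obtain a Borel algebra we replace transfinite recursion by a reduced product of finite systems of such relations. The resulting dependence between the generators is ill-founded. A counting argument (Lemma \ref{lem:order}) shows that the relations can nevertheless be solved.

\medskip

Section \ref{sec:prelim} fixes the notation and lists the results that we quote. In Section \ref{sec:interp} we derive both properties from approximate interpolation. Systems of relations are studied in Section \ref{sec:systems}, and the Talagrand-type construction is carried out in Section \ref{sec:tal}. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:borel}, and Theorem \ref{thm:D} in Section \ref{sec:logic}. We close with some questions.

\section{Preliminaries}\label{sec:prelim}

We identify a Boolean algebra $\aA$ with the algebra of clopen subsets of its Stone space $St(\aA)$, and a measure on $\aA$ with its Radon extension to $St(\aA)$. We write $A^1=A$, and $A^0$ for the complement of $A$. An \emph{antichain} is a sequence of pairwise disjoint elements, some of which may be zero. Ideals on countable sets are proper and contain the ideal $Fin$ of finite sets. An unbounded pointwise null sequence of measures is called \emph{anti-Nikodym}.

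We use the following known facts.

\begin{enumerate}
\item[(F1)] Each power set algebra has the Grothendieck property. If $(\nu_k)$ is weakly null and $(H_k)$ is an antichain, then $|\nu_k|(H_k)\to0$. See \cite[Chapter VII]{Die84}.
\item[(F2)] Every bounded sequence of Radon measures has a subsequence of the form $(\sigma_n+\rho_n)$, where $(\rho_n)$ converges weakly and the $\sigma_n$ are concentrated on pairwise disjoint Borel sets. This is the Kadec--Pe\l czy\'nski--Rosenthal lemma, see \cite[Section 5.2]{AK}.
\item[(F3)] If $(\mu_n)$ is anti-Nikodym on $\aA$, then there is $t\in St(\aA)$ with the following property. For every clopen $U\ni t$ and every $\alpha>0$ there are $n$ and a clopen $A\sub U\sm\{t\}$ with $|\mu_n(A)|>\alpha$. See \cite[Lemmas 3.3 and 3.5]{SZ}.
\item[(F4)] If $\aA_\iI$ has the Grothendieck property, then it has the Nikodym property \cite[Corollary 4.13]{SZ}. The algebra $\aA_\iI$ has the Nikodym property if and only if $\iI$ has it, that is, pointwise null sequences of measures on the ring $\iI$ are bounded (\cite{DP}; see \cite[Theorem 4.11]{SZ}).
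\end{enumerate}

In the definition of the Nikodym property one may replace ``pointwise null'' by ``pointwise bounded'': pass to a subsequence with $\|\mu_n\|\to\infty$ and divide by $\|\mu_n\|^{1/2}$.

\section{Interpolation up to sets of small measure}\label{sec:interp}

We begin with a standard reduction, variants of which are used in \cite{Tal} and \cite{GW}.

\begin{lemma}\label{lem:normal}
If $\aA$ does not have the Grothendieck property, then there are a pointwise null sequence $(\nu_k)$ of measures of norm $1$ and an antichain $(H_k)$ such that $|\nu_k|(H_k)>0.9$ for every $k$.
\end{lemma}
\begin{proof}
Take a bounded pointwise null sequence with no weakly convergent subsequence and apply (F2). Then $\liminf_n\|\sigma_n\|>0$. After discarding finitely many terms, normalize the differences $\sigma_{2n}-\sigma_{2n+1}$. This gives a pointwise null sequence $(\theta_n)$ of measures of norm $1$, concentrated on pairwise disjoint Borel sets $S_n$.

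Let $\mu$ be the pointwise limit of $(|\theta_n|)$ on $\aA$ along a free ultrafilter. Since $\mu(S_n)\to0$, regularity gives $C_n\in\aA$ with $|\theta_n|(C_n)>0.95$ and $\mu(C_n)\to0$.

Choose $n_0<n_1<\cdots$ recursively. Suppose that $D=\bigvee_{j<k}C_{n_j}$ satisfies $\mu(D)<0.05$. Then $|\theta_n|(D)<0.05$ for infinitely many $n$. Let $n_k$ be such an $n$, large enough that $\mu(D\vee C_{n_k})<0.05$. Put $\nu_k=\theta_{n_k}$ and $H_k=C_{n_k}\sm D$.
\end{proof}

\begin{definition}
Let $\eps\ge0$. A Boolean algebra $\aA$ has \emph{$\eps$-interpolation} if for every antichain $(H_k)$, all $A_k\le H_k$, and all non-negative measures $\mu_k$, there is $B\in\aA$ such that
\begin{equation}\label{eq:interp}
\mu_k\big(H_k\wedge(B\sd A_k)\big)\le\eps\|\mu_k\|\quad\text{for every }k.
\end{equation}
\end{definition}

It suffices to obtain \eqref{eq:interp} for all but finitely many $k$, since $B$ can be corrected on finitely many $H_k$.

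\begin{proposition}\label{prop:interp}
If $\aA$ has $\frac1{10}$-interpolation, then it has the Grothendieck property. If $\aA$ has $0$-interpolation, then it also has the Nikodym property.
\end{proposition}
\begin{proof}
Suppose that $(\nu_k)$ and $(H_k)$ are as in Lemma \ref{lem:normal}. Choose $A_k\le H_k$ with $|\nu_k(A_k)|>0.4$, and let $B$ satisfy \eqref{eq:interp} for $\mu_k=|\nu_k|$ and $\eps=\frac1{10}$. Then $|\nu_k(B)|>0.4-0.1-0.1$ for every $k$, a contradiction.

Now assume $0$-interpolation, and suppose that $(\mu_n)$ is anti-Nikodym. Let $t$ be given by (F3), and put $\lambda=\sum_n2^{-n}|\mu_n|/(1+\|\mu_n\|)$. Using (F3) and regularity, choose recursively clopen neighborhoods $St(\aA)=U_0\supseteq U_1\supseteq\cdots$ of $t$, clopen sets $A_k\sub H_k=U_k\sm U_{k+1}$, and numbers $n_k$ such that
\[|\mu_{n_k}(A_k)|>k+\sum_{j<k}\sup_n|\mu_n(A_j)|,\qquad(|\mu_{n_k}|+\lambda)\big(U_{k+1}\sm\{t\}\big)<2^{-k}.\]
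By $0$-interpolation, for each $M\sub\omega$ there is $B_M\in\aA$ which coincides with $\bigcup_{k\in M}A_k$ $\lambda$-almost everywhere on $St(\aA)\sm\{t\}$.

Among any three disjoint infinite subsets of $\omega$ there are two, $M$ and $M'$, such that $t\notin B_M\sd B_{M'}$. For these we have
\[\mu_n(B_M)-\mu_n(B_{M'})=\sum_{j\in M}\mu_n(A_j)-\sum_{j\in M'}\mu_n(A_j).\]
If $k\in M$ and $n=n_k$, then the right-hand side has absolute value greater than $k-1$. The left-hand side is bounded in $n$, a contradiction.
\end{proof}

For ideals a weaker condition is enough. Say that an ideal $\iI$ on $\omega$ \emph{catches measures} if the following holds: whenever $D_k\in\iI$ are pairwise disjoint and $\mu_k$ are probability measures on $\wo$ with $\mu_k(D_k)=1$, there is $D\in\iI$ with $\limsup_k\mu_k(D)>0$.

\begin{lemma}\label{lem:catch}
If $\iI$ catches measures, then $\aA_\iI$ has the Grothendieck property and the Nikodym property.
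\end{lemma}
\begin{proof}
Suppose that $(\nu_k)$ and $(H_k)$ are as in Lemma \ref{lem:normal}. Omitting one term, we may assume that all $H_k$ are in $\iI$. Then there is $D\in\iI$ with $\limsup_k|\nu_k|(D\cap H_k)>0$. The restrictions of the $\nu_k$ to $\wp(D)$ are bounded and pointwise null, so this contradicts (F1). The Nikodym property follows by (F4).
\end{proof}

\section{Systems of relations}\label{sec:systems}

\subsection{Rules and blocks}

Put $N_n=30(n+1)$ and $\Pi=\prod_{n\in\omega}N_n$, where a natural number is identified with the set of its predecessors.

\begin{definition}
A \emph{block} is a non-empty set $W$ with one of the following two structures.
\begin{itemize}
\item In a \emph{slalom block}, each $w\in W$ has a label $x_w\in\Pi$. A finite set $F\sub W$ is \emph{$n$-large} if $|\{x_w(n)\colon w\in F\}|>3(n+1)$.
\item A \emph{graph block} is a copy of the set $[V]^2$ of all edges on a vertex set $V$. A finite set $F\sub W$ is \emph{$n$-large} if $|F|>3(n+1)\,|\bigcup F|$.
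\end{itemize}
\end{definition}

In both cases an $n$-large set has more than $3(n+1)$ elements. We regard $\Pi$ as a slalom block in which every element is its own label.

\begin{definition}
A \emph{rule} is a $\{0,1\}$-valued function $\pi$ whose domain consists of pairwise incomparable finite binary sequences, each containing at least one $1$.

Let $C=(C_i)_{i\in\omega}$ be a sequence in a Boolean algebra, and put $C_s=\bigwedge_{i<|s|}C_i^{s(i)}$ for $s\in2^{<\omega}$. A family $(B_w)_{w\in W}$ indexed by a block \emph{obeys} $(\pi,C)$ if
\begin{equation}\label{eq:rel}
C_s\wedge\bigwedge_{w\in F}B_w^{1-\pi(s)}=0
\end{equation}
for every $s\in\dom\pi$ and every $|s|$-large $F\sub W$.
\end{definition}

The elements $C_s$, $s\in\dom\pi$, are pairwise disjoint. Call $B$ \emph{correct at $s$} if $C_s\le B^{\pi(s)}$. Relation \eqref{eq:rel} certainly holds if $B_w$ is correct at $s$ for some $w\in F$. For $p\in\omega$ put
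\[T_p(\pi,C)=\bigvee\{C_s\colon \pi(s)=1,\ |s|\le p\}.\]
This element is correct at every $s\in\dom\pi$ of length at most $p$. It depends only on $C_0,\dots,C_{p-1}$ and lies below their join.

Let $G$ be a set of generators of a Boolean algebra $\aA$, and let $W$ be a block. We say that $G$ is \emph{$W$-saturated} if for every rule $\pi$ and every sequence $C$ in $G$, some family $(B_w)_{w\in W}$ in $G$ obeys $(\pi,C)$.

\begin{proposition}\label{prop:sat}
Let $G$ generate $\aA$, and let $\rR$ be the ideal of $\aA$ generated by $G$.
\begin{enumerate}
\item If $G$ is $\Pi$-saturated, then $\aA$ has $\frac1{10}$-interpolation.
\item If $G$ is $[V]^2$-saturated and $|V|\ge\omega_2$, then $\aA$ has $0$-interpolation.
\end{enumerate}
In both cases, if all $H_k$ lie in $\rR$, then $B$ in \eqref{eq:interp} can be taken from $G$.
\end{proposition}
\begin{proof}
The quotient $\aA/\rR$ has at most two elements, so we may assume that all $H_k$ lie in $\rR$. Choose a sequence $C$ in $G$, numbers $n_0<n_1<\cdots$, and Boolean functions $t_k,t_k'\colon2^{n_k}\to2$ such that
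\[H_k=t_k(C_0,\dots,C_{n_k-1}),\qquad A_k=t'_k(C_0,\dots,C_{n_k-1}),\qquad t_k(0,\dots,0)=0.\]
Put $\pi(s)=t_k'(s)$ whenever $s\in2^{n_k}$, $t_k(s)=1$, and $t_j(s\restriction n_j)=0$ for all $j<k$. This defines a rule.

Let $(B_w)_{w\in W}$ be a family in $G$ which obeys $(\pi,C)$, and put $E^k_w=H_k\wedge(B_w\sd A_k)$. By \eqref{eq:rel},
\begin{equation}\label{eq:err}
\bigwedge_{w\in F}E^k_w=0\quad\text{for every $n_k$-large }F.
\end{equation}

(1) Fix $k$. We claim that there is $i_k<N_{n_k}$ such that $\mu_k(E_x^k)\le\|\mu_k\|/10$ whenever $x(n_k)=i_k$. Otherwise pick a counterexample $x_i$ for each $i<N_{n_k}$. Then $\sum_i\mu_k(E^k_{x_i})>3(n_k+1)\|\mu_k\|$. Hence some point lies in more than $3(n_k+1)$ of the sets $E^k_{x_i}$, contrary to \eqref{eq:err}. Now take $B=B_x$ for any $x\in\Pi$ with $x(n_k)=i_k$ for all $k$.

(2) Suppose that no $B_e$ works. Color each edge $e$ by a pair $(k,q)$ of integers, $q\ge1$, such that $\mu_k(E^k_e)>\|\mu_k\|/q$. Put $p(k,q)=6q(n_k+1)$.

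We find a monochromatic complete bipartite graph by a standard argument (cf.\ \cite{EH}). Fix disjoint $V_1,V_2\sub V$ of sizes $\omega_1$ and $\omega_2$. For each $y\in V_2$ choose a color $(k,q)$ occurring on infinitely many edges from $y$ to $V_1$, and choose $p(k,q)$ vertices of $V_1$ joined to $y$ in this color. There are only $\omega_1$ possible outcomes, so infinitely many $y$ share the same one.

Thus for some $(k,q)$ there is a complete bipartite graph of color $(k,q)$ with both sides of size $p=p(k,q)$. By averaging, some point lies in $E^k_e$ for more than $p^2/q=3(n_k+1)\cdot2p$ of its edges $e$. These edges form an $n_k$-large set, contrary to \eqref{eq:err}.
\end{proof}

\subsection{Solving systems}

\begin{definition}
A \emph{system} is a set $X$ partitioned into blocks, where each block $W$ carries a rule $\pi_W$ and a sequence $c_W\colon\omega\to X$ of \emph{inputs}. Elements of blocks with the empty rule are \emph{free}.

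A \emph{solution} in a Boolean algebra $\aA$ is a map $h\colon X\to\aA$ such that $(h(w))_{w\in W}$ obeys $(\pi_W,h\circ c_W)$ for every block $W$. A \emph{solution on $E\sub X$} is a map $E\to\aA$ satisfying those of the relations \eqref{eq:rel} which involve only elements of $E$.
\end{definition}

The dependence of blocks on their inputs is not assumed to be well-founded. The next lemma is our substitute for well-foundedness. Let $Z\sub X$ be countable. Call a finite set $E\sub Z$ \emph{closed in $Z$} if for every block $W$ and every $i\in\omega$,
\begin{equation}\label{eq:closed}
|E\cap W|\ge2i+2\ \text{ and }\ c_W(i)\in Z\quad\Longrightarrow\quad c_W(i)\in E.
\end{equation}

\begin{lemma}\label{lem:order}
Let $Z$ be a countable subset of a system.
\begin{enumerate}
\item Any $k$ elements of $Z$ lie in a closed set of size at most $2k$, obtained from them by repeatedly adding inputs of blocks already met.
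\item Let $E$ be closed in $Z$. Then $Z$ has an ordering of type at most $\omega$, with $E$ as an initial segment, such that the following holds. If $w\in Z\sm E$ has at least $2p+1$ predecessors in its block $W$, then each of $c_W(0),\dots,c_W(p-1)$ precedes $w$ or lies outside $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given a closed set and an element $w\in Z$ outside it, perform the following \emph{round}. Add $w$ to the set, and let $W$ be its block.
\begin{itemize}
\item If the set now meets $W$ in an odd number of elements, then it is closed, and we stop.
\item If it meets $W$ in $2i+2$ elements, then \eqref{eq:closed} can fail only for this $W$ and this $i$. If it holds, we stop. If it fails, we repeat the step with $c_W(i)$ in place of $w$.
\end{itemize}

Let $o(E')$ be the number of blocks meeting a finite set $E'$ in an odd number of elements. Each step of the second kind decreases $o$ by $1$, so the round terminates, and it ends with a closed set. Such a step preserves $|E'|+o(E')$, while a step of the first kind increases this sum by $2$ and ends the round. Performing at most $k$ rounds from the empty set proves (1).

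For (2), start from $E$ and perform rounds, each beginning with the first unused element in a fixed enumeration of $Z$. Order the elements as they are added. At every moment, \eqref{eq:closed} can fail for the current set $E'$ only when $|E'\cap W|=2i+2$. In particular it holds if $|E'\cap W|\ge2p+1$ and $i<p$.
\end{proof}

Given such an ordering and $w\in Z$, let $p(w)$ be the largest $p$ such that $w$ has at least $2p+1$ predecessors in its block, and let $p(w)=0$ if it has none. Then
\begin{equation}\label{eq:few}
|\{w\in Z\cap W\colon p(w)<n\}|\le2n+1\quad\text{for all }W\text{ and }n.
\end{equation}
Suppose that $h$ is already defined on $E$ and on those inputs of blocks meeting $Z$ which lie outside $Z$. Then Lemma \ref{lem:order}(2) allows us to define recursively
\begin{equation}\label{eq:greedy}
h(w)=T_{p(w)}(\pi_W,h\circ c_W)\quad\text{for }w\in(Z\sm E)\cap W.
\end{equation}

\begin{lemma}\label{lem:local}
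If $X$ is a countable system and $E$ is closed in $X$, then every solution on $E$ extends to a solution on $X$.
\end{lemma}
\begin{proof}
Extend the solution by \eqref{eq:greedy}, with $Z=X$. Let $s\in\dom\pi_W$ have length $n$, and let $F\sub W$ be $n$-large. If some $w\in F\sm E$ has $p(w)\ge n$, then $h(w)$ is correct at $s$ and we are done. Assume that there is no such $w$.

Since $|F|>2n+1$, the last element of $F$ has at least $2n+1$ predecessors in $W$, so it lies in $E$. As $E$ is an initial segment, $F\sub E$. Then $c_W(0),\dots,c_W(n-1)\in E$ by \eqref{eq:closed}, and so \eqref{eq:rel} holds by assumption.
\end{proof}

\begin{definition}
A Boolean algebra $\tT$ has the \emph{slalom property} if for every antichain $(H_n)$ and all $A_n\le H_n$ there is a family $(B_x)_{x\in\Pi}$ in $\tT$ such that
\[H_n\wedge\bigwedge_{x\in F}(B_x\sd A_n)=0\]
whenever $F\sub\Pi$ is finite and $|\{x(n)\colon x\in F\}|>n+1$.
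\end{definition}

\begin{proposition}\label{prop:solve}
Let $X$ be a system in which every graph block has at most $\omega_1$ vertices.
\begin{enumerate}
\item If $\tT$ has the slalom property, then every map from the free elements of $X$ to $\tT$ extends to a solution in $\tT$.
\item If $X$ has no slalom blocks, then every map from the free elements of $X$ to $Fin$ extends to a solution in $\wo$ with values in $Fin$.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider the extensions $h$ of the given map with the following properties:
\begin{itemize}
\item the domain $Y$ of $h$ is a union of blocks, and contains the inputs of each of its blocks with a non-empty rule;
\item $h$ is a solution on $Y$, with values in $Fin$ in case (2).
\end{itemize}
By Zorn's lemma there is a maximal such $h$. Suppose that $Y\ne X$.

Choose a non-empty countable family $\mathcal W$ of blocks outside $Y$ whose inputs all lie in $Y\cup\bigcup\mathcal W$. Let $Z$ be the countable set of those of the inputs which are not in $Y$. Define $h$ on $Z$ by \eqref{eq:greedy}, with $E=\emptyset$. For each $W\in\mathcal W$ the sequence $C=h\circ c_W$ is now fully defined, and it remains to define $h$ on $W\sm Z$.

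\emph{Case 1: $W=[V]^2$ is a graph block.} Well-order $V$ in type at most $\omega_1$. For each $y\in V$, number the countably many edges from $y$ to earlier vertices by distinct natural numbers. For $e\in W\sm Z$ let $p(e)$ be the number of $e$, and put $h(e)=T_{p(e)}(\pi_W,C)$.

By \eqref{eq:few}, a finite set $F\sub W$ has at most $n|\bigcup F|+2n+1$ edges with $p(e)<n$. Hence an $n$-large set contains an edge $e$ with $p(e)\ge n$, and $h(e)$ is correct at every $s\in\dom\pi_W$ of length $n$.

\emph{Case 2: $W$ is a slalom block.} Apply the slalom property to
\[H_n=\bigvee\{C_s\colon s\in\dom\pi_W,\ |s|=n\},\qquad A_n=\bigvee\{C_s\colon \pi_W(s)=1,\ |s|=n\},\]
and put $h(w)=B_{x_w}$ for $w\in W\sm Z$.

Let $s\in\dom\pi_W$ have length $n$, and let $F$ be $n$-large. If some $w\in F\cap Z$ has $p(w)\ge n$, then $h(w)$ is correct at $s$. Otherwise $|F\cap Z|\le2n+1$ by \eqref{eq:few}. The labels of the elements of $F\sm Z$ then take more than $n+1$ values at $n$, and \eqref{eq:rel} follows from the choice of the $B_x$.

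In case (2) all new values are of the form $T_p(\pi,C)$, and so they are finite sets. We have extended $h$ to $Y\cup\bigcup\mathcal W$, which contradicts maximality.
\end{proof}

\section{The slalom property without the Nikodym property}\label{sec:tal}

In this section we prove the following theorem.

\begin{theorem}\label{thm:tal}
Assume \CH. There are a Boolean algebra $\tT$ with the slalom property, a countable subalgebra $\tT_0$, and a pointwise null sequence $(\mu_k)$ of measures on $\tT$ such that $\|\mu_k\restriction\tT_0\|\to\infty$.
\end{theorem}

The idea of keeping the Rademacher coefficients of all sets small, by correcting each new set, is due to Talagrand \cite{Tal}; see also \cite{GW,SZd}. We carry it out with independent random variables in place of his balanced sets.

We work in the measure algebra of $[0,1]^{\omega_1}$ with the product measure $\lambda$. A countable subalgebra depends on countably many coordinates, so there are always random variables independent of it. Fix independent symmetric $\pm1$-valued variables $r_k$, $k\in\omega$, and let $\tT_0$ be generated by the events $[r_k=1]$. For $f\in L_\infty(\lambda)$ put
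\[\hat f(k)=\int fr_k\,d\lambda,\qquad\|f\|_*=\sup_k\,(k+1)|\hat f(k)|,\]
and let $\nN$ be the linear space of all $f\in L_\infty(\lambda)$ with $(k+1)\hat f(k)\to0$. Call an algebra \emph{flat} if it contains $\tT_0$ and the indicator functions of its elements lie in $\nN$. The algebra $\tT_0$ is flat.

The first lemma is the dual form of a classical inequality of Zygmund (cf.\ \cite[Chapter V, \S8]{Zyg}).

\begin{lemma}\label{lem:zyg}
Let $\Sigma\supseteq\tT_0$ be a $\sigma$-subalgebra and let $0\ne E\in\Sigma$. There are $m$ and $K$ such that for every $a\in\ell_2$ there is a $\Sigma$-measurable function $u$, vanishing outside $E$, with $\|u\|_\infty\le K\|a\|_2$ and $\hat u(k)=a_k$ for all $k\ge m$.
\end{lemma}
\begin{proof}
The products $r_jr_k$, $j<k$, are orthonormal. By Bessel's inequality there is $m$ such that
\[\sum_{j,k\ge m,\ j\ne k}\Big(\int_Er_jr_k\,d\lambda\Big)^2\le\lambda(E)^2/4.\]
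For a finite sum $S=\sum_{k\ge m}b_kr_k$ this gives $\int_ES^2\ge\lambda(E)\|b\|_2^2/2$. We also have $\int S^4\le3\|b\|_2^4$, and by H\"older's inequality $\int_ES^2\le(\int_E|S|)^{2/3}(\int S^4)^{1/3}$. Hence $\|b\|_2\le K\int_E|S|$, with $K$ depending only on $\lambda(E)$.

The functional $S1_E\mapsto\sum_{k\ge m}a_kb_k$ therefore has norm at most $K\|a\|_2$ on a subspace of $L_1(E,\Sigma)$. The Hahn--Banach theorem gives $u$.
\end{proof}

\begin{lemma}\label{lem:correct}
Let $\bB$ be a countable flat algebra, and let $\Sigma$ be the $\sigma$-algebra it generates. Let $A\le D$ be elements of $\Sigma$ such that $A\wedge C\in\bB$ whenever $C\in\bB$ and $C\le D$. Then there is a $\Sigma$-measurable function $g$ such that $g=1_A$ on $D$, $\frac14\le g\le\frac34$ outside $D$, and $g1_C\in\nN$ for every $C\in\bB$.
\end{lemma}
\begin{proof}
Choose finite partitions $\pP_1,\pP_2,\ldots\sub\bB$ of the unit, each refining the previous one, which together generate $\bB$. Let $g_0=1_A+\frac12(1-1_D)$. We define $g_j=g_{j-1}+u_j$ for $j\ge1$ so that:
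\begin{enumerate}
\item[(a)] $u_j$ is $\Sigma$-measurable, vanishes on $D$, and $\|u_j\|_\infty\le2^{-j-2}$;
\item[(b)] $g_j1_E\in\nN$ for every $E\in\pP_j$;
\item[(c)] $\sum_{C\in\pP_{j-1}}\|u_j1_C\|_*\le2^{-j}$ if $j\ge2$.
\end{enumerate}

Suppose that $g_{j-1}$ is given. If $E\in\pP_j$ and $E\le D$, then $g_{j-1}1_E=1_{A\wedge E}\in\nN$. Let $\mathcal E$ be the set of the remaining elements of $\pP_j$. Fix $m$ and $K$ which satisfy Lemma \ref{lem:zyg} for all the sets $E\sm D$, $E\in\mathcal E$.

For $M\ge m$ and $E\in\mathcal E$, the lemma gives a function $u_E$ vanishing outside $E\sm D$ such that
\[\hat u_E(k)=0\quad(m\le k<M),\qquad \hat u_E(k)=-\widehat{g_{j-1}1_E}(k)\quad(k\ge M).\]
By Bessel's inequality we may arrange that $\|u_E\|_\infty\to0$ as $M\to\infty$. Put $u_j=\sum_{E\in\mathcal E}u_E$. Then (b) holds, and so does (a) if $M$ is large.

Let $j\ge2$ and $C\in\pP_{j-1}$. The function
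\[f_C=\sum_{E\in\mathcal E,\ E\le C}g_{j-1}1_E\]lies in $\nN$, since it differs from $g_{j-1}1_C\in\nN$ by finitely many elements of $\nN$. The $k$-th coefficient of $u_j1_C$ is bounded by $\|u_j\|_\infty$ for $k<m$, is zero for $m\le k<M$, and equals $-\hat f_C(k)$ for $k\ge M$. Hence $\|u_j1_C\|_*\to0$ as $M\to\infty$, which gives (c).

Let $g=\lim_jg_j$. By (a) it takes the required values. If $C\in\pP_i$, then $g_j1_C\in\nN$ for all $j\ge i$ by (b), and $\|(g-g_j)1_C\|_*\le2^{-j}$ by (c). Therefore $g1_C\in\nN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tal}]
A \emph{task} in an algebra is a sequence $(H_n,A_n)_{n\in\omega}$, where $(H_n)$ is an antichain and $A_n\le H_n$. We build a continuous increasing chain $(\tT_\alpha)_{\alpha<\omega_1}$ of countable flat algebras, starting from $\tT_0$.

At each stage countably many tasks have been \emph{opened}. An opened task comes with random $(n+1)$-element sets $P_n\sub N_n$, $n\in\omega$, such that all the events $[i\in P_n]$ belong to the current algebra. For an opened task and any $x\in\Pi$, call the family
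\[\big\{H_n\wedge[x(n)\notin P_n]\colon n\in\omega\big\}\]
a \emph{track}. Say that $C$ is \emph{covered} by a family $\dD$ if $C\le\bigvee\dD$ in the measure algebra. We maintain the following invariant.
\begin{enumerate}
\item[($*$)] If $\dD$ is a union of finitely many tracks and $C\in\tT_\alpha$ is covered by $\dD$, then $C$ is covered by a finite subfamily of $\dD$.
\end{enumerate}
The invariant is preserved at limit stages. There are two kinds of successor steps. In both, $\Sigma$ denotes the $\sigma$-algebra generated by $\tT_\alpha$.

\smallskip
\emph{Opening a task $(H_n,A_n)$ in $\tT_\alpha$.} Let each $P_n$ be uniformly distributed on the $(n+1)$-element subsets of $N_n$, with the $P_n$ independent of each other and of $\Sigma$. Let $\tT_{\alpha+1}$ be generated by $\tT_\alpha$ and the events $[i\in P_n]$. By independence it is flat.

To verify ($*$), let $\dD=\dD'\cup\dD''$, where $\dD'$ is a finite union of old tracks and $\dD''$ is the union of the tracks of the new task given by $x_1,\dots,x_p$. It suffices to treat an element $C\wedge E$ covered by $\dD$, where $C\in\tT_\alpha$ and $E$ is a non-zero event specifying the values of $P_0,\dots,P_{M-1}$ for some $M\ge p$.

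Remove from $C$ each $H_n$ with $n<M$ such that, on $E$, we have $x_j(n)\notin P_n$ for some $j$. Call the result $C'$. Then $(C\sm C')\wedge E$ is covered by finitely many members of $\dD''$. By the old invariant it is enough to show that $Z=C'\sm\bigvee\dD'$ is zero.

Suppose not. Note that $Z\in\Sigma$. By independence, one of the following elements is non-zero:
\begin{itemize}
\item $(Z\sm\bigvee_nH_n)\wedge E$;
\item $Z\wedge H_n\wedge E$ for some $n<M$;
\item $Z\wedge H_n\wedge E\wedge[x_1(n),\dots,x_p(n)\in P_n]$ for some $n\ge M$.
\end{itemize}
Each of them lies below $C\wedge E$ and is disjoint from every member of $\dD$. This is a contradiction.

\smallskip
\emph{Adding $B_x$ for an opened task and $x\in\Pi$.} Let $\dD_x=\{D_n\colon n\in\omega\}$ be the corresponding track. Put $D=\bigvee_nD_n$ and $A=\bigvee_n(A_n\wedge D_n)$. By ($*$), Lemma \ref{lem:correct} applies to $\tT_\alpha$, $A$, and $D$, and gives a function $g$.

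Let $\xi$ be uniformly distributed on $[0,1]$ and independent of $\Sigma$. Put $B_x=[\xi<g]$, and let $\tT_{\alpha+1}$ be generated by $\tT_\alpha$ and $B_x$. For $C\in\tT_\alpha$ the functions $1_{C\wedge B_x}$ and $g1_C$ have the same coefficients, so $\tT_{\alpha+1}$ is flat. Moreover,
\begin{equation}\label{eq:wrong}
H_n\wedge(B_x\sd A_n)\le[x(n)\in P_n]\quad\text{for every }n.
\end{equation}

To verify ($*$), it suffices to treat an element $C\wedge B_x^i$, with $C\in\tT_\alpha$ and $i\in\{0,1\}$, which is covered by a finite union $\dD$ of tracks. Since $\bigvee\dD\in\Sigma$ and $\frac14\le g\le\frac34$ outside $D$, the element $C\sm D$ is covered by $\dD$. So $C$ is covered by $\dD\cup\dD_x$.

By the old invariant, $C\le D'\vee D''$ for finite joins $D'$ from $\dD$ and $D''$ from $\dD_x$. The element $C\wedge B_x^i\wedge D''$ belongs to $\tT_\alpha$ and is covered by $\dD$, hence by a finite subfamily of $\dD$. This proves ($*$).

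\smallskip
By \CH, each $\tT_\alpha$ has at most $\omega_1$ tasks, and $|\Pi|=\omega_1$. With the usual bookkeeping we can therefore open every task in $\tT=\bigcup_\alpha\tT_\alpha$ once, and add $B_x$ for it for every $x\in\Pi$. Since $|P_n|=n+1$, formula \eqref{eq:wrong} shows that $\tT$ has the slalom property.

The measures $\mu_k(C)=(k+1)\int_Cr_k\,d\lambda$ are pointwise null on the flat algebra $\tT$, and $\|\mu_k\restriction\tT_0\|=k+1$.
\end{proof}

\section{The Borel examples}\label{sec:borel}

\subsection{A reduced product of finite systems}\label{sec:product}

We define a countable system $X=\bigcup_dX_d$, with every $X_d$ finite. Let $X_0=\{o\}$ be a one-element graph block with the empty rule and with all inputs equal to $o$.

To obtain $X_{d+1}$ from $X_d$, add two new blocks for each $L\le d$, each $c\in(X_d)^L$, and each rule $\pi$ with $\dom\pi\sub2^{\le L}$:
\begin{itemize}
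\item a graph block whose vertices are the binary sequences of length $d+1$;
\item a slalom block with one element for each label $x\in\Pi$ such that $x(n)=0$ for all $n>d$.
\end{itemize}
Both blocks have the rule $\pi$, and their inputs are the terms of $c$ followed by $o,o,\dots$

We call this the \emph{full version} of $X$. The \emph{graph version} is defined in the same way, but without slalom blocks. Everything in this subsection applies to both versions, unless stated otherwise.

Let $\rk(w)$ be the least $d$ with $w\in X_d$. Rank is constant on each block, and the inputs of a block have no greater rank than its elements. The set
\[\Gamma=\Big\{g\in\prod_{l\in\omega}X_{2^l}\colon\ \sum_l2^{-l}\rk(g(l))<\infty\Big\}\]
is $\sigma$-compact, because the sum is a lower semicontinuous function of $g$.

Let $\Omega$ be the set of all pairs $(l,v)$, where $v$ is the restriction to $X_{2^l}$ of a $\{0,1\}$-valued solution of $X$. The zero map is a solution, so $\Omega$ is countably infinite. For $g\in\Gamma$ put
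\[\tilde g=\{(l,v)\in\Omega\colon v(g(l))=1\}.\]
The map $g\mapsto\tilde g$ is continuous. Hence the subalgebra $\cC$ of $\wp(\Omega)$ generated by the sets $\tilde g$ and the finite sets is $\sigma$-compact.

Put $\fF=\cC/Fin$, and let $g^\bullet$ be the class of $\tilde g$ in $\fF$. The set $G=\{g^\bullet\colon g\in\Gamma\}$ generates $\fF$.

\begin{proposition}\label{prop:Fsat}
The set $G$ is $[2^\omega]^2$-saturated. In the full version it is also $\Pi$-saturated.
\end{proposition}
\begin{proof}
Let $\pi$ be a rule and let $g_i\in\Gamma$ for $i\in\omega$. Choose $l_0<l_1<\cdots$ with $l_i>i$ and $\sum_{l\ge l_i}2^{-l}\rk(g_i(l))<2^{-i}$. Put
\[L(l)=|\{i\colon l_i\le l\}|,\qquad d(l)=l+\sum_{i<L(l)}\rk(g_i(l)).\]
Then $L(l)\le l\le d(l)$, $L(l)\to\infty$, and $\sum_l2^{-l}d(l)<\infty$. In particular $d(l)<2^l$ for large $l$.

For such $l$, consider the blocks in $X_{d(l)+1}\sm X_{d(l)}$ added for the sequence $(g_i(l))_{i<L(l)}$ and the rule $\pi\restriction2^{\le L(l)}$.
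\begin{itemize}
\item For $e=\{a,b\}\in[2^\omega]^2$, let $w_e(l)$ be the edge $\{a\restriction(d(l)+1),\,b\restriction(d(l)+1)\}$ of the graph block.
\item For $x\in\Pi$, let $w_x(l)$ be the element of the slalom block whose label agrees with $x$ at all $n\le d(l)$.
\end{itemize}
For each $e$ and each $x$ this makes sense for all but finitely many $l$. At the remaining $l$ use the value $o$. Then $w_e,w_x\in\Gamma$.

Fix $s\in\dom\pi$ and an $|s|$-large subset $F$ of $[2^\omega]^2$ or of $\Pi$. For large $l$ we have $|s|\le L(l)$, and the set $\{w_j(l)\colon j\in F\}$ is $|s|$-large in its block. So the set
\[\bigcap_{i<|s|}\tilde g_i^{\,s(i)}\cap\bigcap_{j\in F}\tilde w_j^{\,1-\pi(s)}\]
contains no pair $(l,v)$ with $l$ large, and is therefore finite. Thus the elements $w_j^\bullet$ obey $\big(\pi,(g_i^\bullet)_i\big)$.
\end{proof}

To find homomorphic images of $\fF$, fix a free ultrafilter $\uU$ on $\omega$. Let $X^*$ be the set of classes $[g]$ of elements $g\in\Gamma$ modulo $\uU$. We make $X^*$ into a system as follows.

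Let $g\in\Gamma$, and let $W_l$ be the block of $g(l)$. Then $\prod_lW_l\sub\Gamma$, and the block of $[g]$ is the ultraproduct $W=\prod_lW_l/\uU$.
\begin{itemize}
\item If $\uU$-almost all $W_l$ are graph blocks $[V_l]^2$, then $W$ is the graph block with vertex set $\prod_lV_l/\uU$.
\item Otherwise $W$ is a slalom block, and its labels are the $\uU$-limits of the labels in the compact space $\Pi$.
\item The input $c_W(i)$ is the class of $(c_{W_l}(i))_l\in\Gamma$.
\item We set $\pi_W(s)=j$ if and only if $\pi_{W_l}(s)=j$ for $\uU$-almost all $l$.
\end{itemize}
Every graph block of $X^*$ has at most $\mathfrak c$ vertices. Taking for $W_l$ a graph block of rank $l$ with the empty rule, we see that $X^*$ has infinitely many free elements.

\begin{proposition}\label{prop:hom}
If $h$ is a solution of $X^*$ in a Boolean algebra $\tT$, then there is a homomorphism $\fF\to\tT$ which maps $g^\bullet$ to $h([g])$ for every $g\in\Gamma$.
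\end{proposition}
\begin{proof}
Let $g_1,\dots,g_k\in\Gamma$ and $i_1,\dots,i_k\in\{0,1\}$ be such that $\bigwedge_jh([g_j])^{i_j}\ne0$. By Sikorski's extension criterion, it suffices to show that $\bigcap_j\tilde g_j^{\,i_j}$ is infinite. Composing $h$ with a suitable ultrafilter on $\tT$, we get a $\{0,1\}$-valued solution $v$ of $X^*$ with $v([g_j])=i_j$ for $j\le k$.

By Lemma \ref{lem:order}(1), for each $l$ there is a set $E_l=\{g_1(l),\dots,g_{2k}(l)\}$, listed possibly with repetitions, which is closed in $X$. Its elements have rank at most $\max_{j\le k}\rk(g_j(l))$, so $g_{k+1},\dots,g_{2k}\in\Gamma$. For $\uU$-almost all $l$, the formula
\[v_l(g_j(l))=v([g_j]),\quad j\le 2k,\]
defines a function $v_l$ on $E_l$.

We claim that $v_l$ is a solution on $E_l$ for $\uU$-almost all $l$. A relation \eqref{eq:rel} involving only elements of $E_l$ satisfies $3(|s|+1)<|F|\le2k$. It is therefore described by data from a finite set independent of $l$: the sequence $s$, the value of the rule at $s$, and the indices $j$ of the elements of $F$ and of the first $|s|$ inputs. If the claim failed, the same data would describe a relation violated by $v_l$ for $\uU$-almost all $l$. By the definition of $X^*$, these data would then describe a relation of $X^*$ violated by $v$. This proves the claim.

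By Lemma \ref{lem:local}, for infinitely many $l$ the function $v_l$ extends to a $\{0,1\}$-valued solution of $X$. Each such extension gives a point of $\bigcap_{j\le k}\tilde g_j^{\,i_j}$ with first coordinate $l$.
\end{proof}

\subsection{Lifting to a power set}

The algebra $\fF$ is a quotient by $Fin$, and $\aA_{Fin}$ has neither property. We therefore replace $Fin$ by an ideal coming from a pathological submeasure. Submeasures of the kind used here are well known (cf.\ \cite{HC,Maz}), and related ideals appear in \cite{MS} and \cite{SZ}.

Identify $\Omega$ with $\omega$. For $j\in\omega$, let $Q_j$ be the set of all $2^j$-element subsets of the number $10\cdot2^j$, and put
\[Q_{j,i}=\{a\in Q_j\colon i\notin a\}\quad\text{for }i<10\cdot2^j.\]
Each point of $Q_j$ lies in nine tenths of the sets $Q_{j,i}$, but no $2^j$ of these sets cover $Q_j$.

Let $Q=\bigcup_jQ_j$, and let $q\colon Q\to\omega$ take the value $j$ on $Q_j$. For $A\sub Q$, let $\kappa_j(A)$ be the least number of sets $Q_{j,i}$ needed to cover $A\cap Q_j$. Put
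\[\jJ=\Big\{A\sub Q\colon\sum_j2^{-j}\kappa_j(A)<\infty\Big\}.\]
This is an $\Fs$ ideal. It is a P-ideal, since the sum can be made arbitrarily small by deleting a finite part of a given $A\in\jJ$. Moreover,
\begin{equation}\label{eq:q}
q^{-1}[C]\in\jJ\quad\text{if and only if}\quad C\text{ is finite}.
\end{equation}

\begin{lemma}\label{lem:J}
The ideal $\jJ$ catches measures.
\end{lemma}
\begin{proof}
Let $\mu_k$ be probability measures concentrated on pairwise disjoint sets $D_k\in\jJ$. Choose $D'\in\jJ$ such that every $D_k\sm D'$ is finite. We may assume that $\mu_k(D')\to0$. Passing to a subsequence, we may also assume that $\mu_k(D_k\sm D')>\frac12$ and that the finite sets $q[D_k\sm D']$ are pairwise disjoint.

For $j\in q[D_k\sm D']$, averaging gives $i(j)$ with $\mu_k(Q_{j,i(j)})\ge0.9\,\mu_k(Q_j)$. The union $D$ of all the sets $Q_{j,i(j)}$ lies in $\jJ$, and $\mu_k(D)>0.45$ for every $k$.
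\end{proof}

Let $\aA$ be an algebra with $\jJ\sub\aA\sub\wp(Q)$. For a measure $\mu$ on $\aA$ put
\[\mu'(A)=\lim_{D\in\jJ}\mu(A\cap D),\qquad\mu''=\mu-\mu',\]
where $\jJ$ is directed by inclusion (cf.\ \cite[Section 4]{SZ}). The measure $\mu'$ depends linearly on $\mu\restriction\jJ$ and has norm $\sup_{D\in\jJ}|\mu|(D)$. The measure $\mu''$ vanishes on $\jJ$, so it is a measure on $\aA/\jJ$.

\begin{lemma}\label{lem:three}
If $\aA/\jJ$ has the Nikodym property, then so does $\aA$. The same holds for the Grothendieck property.
\end{lemma}
\begin{proof}
By Lemmas \ref{lem:catch} and \ref{lem:J}, the algebra $\aA_\jJ$ has both properties. Let $(\mu_n)$ be pointwise null on $\aA$.

By (F4), the sequence $(\mu_n')$ is bounded. So $(\mu_n'')$ is pointwise bounded on $\aA/\jJ$, which proves the first statement.

Assume now that $(\mu_n)$ is bounded. The space $c_{0,\jJ}$ is a hyperplane of $C(St(\aA_\jJ))$, hence a Grothendieck space. So the restrictions $\mu_n\restriction\jJ$ are weakly null in its dual, and therefore $(\mu_n')$ is weakly null. Then $(\mu_n'')$ is bounded and pointwise null on $\aA/\jJ$, which proves the second statement.
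\end{proof}

\subsection{Proofs of the main results}

Since $Q$ is countably infinite, it suffices to find the examples in $\wp(Q)$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\cC$ and $\fF$ come from the full version of $X$, and put
\[\aA=\big\{q^{-1}[C]\sd D\colon C\in\cC,\ D\in\jJ\big\}.\]
This is a subalgebra of $\wp(Q)$. It is $\Fs$, being a continuous image of the $\sigma$-compact space $\cC\times\jJ$. By \eqref{eq:q}, $\aA/\jJ$ is isomorphic to $\fF$.

By Propositions \ref{prop:Fsat}, \ref{prop:sat}(1), and \ref{prop:interp}, the algebra $\fF$ has the Grothendieck property. If $\mathfrak c\ge\omega_2$, the same argument with Proposition \ref{prop:sat}(2) shows that $\fF$ has the Nikodym property. Lemma \ref{lem:three} transfers both conclusions to $\aA$.

Now assume \CH, and let $\tT$, $\tT_0$, and $(\mu_k)$ be as in Theorem \ref{thm:tal}. The graph blocks of $X^*$ have at most $\omega_1$ vertices. By Proposition \ref{prop:solve}(1), a map from the free elements of $X^*$ onto $\tT_0$ extends to a solution in $\tT$. By Proposition \ref{prop:hom} we obtain a homomorphism $\varphi\colon\aA\to\tT$ whose range contains $\tT_0$.

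The measures $\mu_k\circ\varphi$ are pointwise null on $\aA$, and
\[\|\mu_k\circ\varphi\|\ge\|\mu_k\restriction\tT_0\|\to\infty.\]
So $\aA$ does not have the Nikodym property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We now use the graph version of $X$. Let $\iI$ be the ideal on $Q$ generated by $\jJ$ and the sets $q^{-1}[\tilde g]$, $g\in\Gamma$. It is $\Fs$, being generated by a $\sigma$-compact family. No $\tilde g$ contains a pair $(l,v)$ with $v$ identically zero. So finite unions of the sets $\tilde g$ have infinite complements, and $\iI$ is proper by \eqref{eq:q}.

Each of (1) and (2) implies (3). It remains to show that (4) implies (1) and (2), and that (3) implies (4).

\smallskip
\emph{Assume that \CH\ fails.} By Lemma \ref{lem:catch}, it suffices to show that $\iI$ catches measures. Suppose that $\mu_k$ are probability measures on $\wp(Q)$, concentrated on pairwise disjoint sets $D_k\in\iI$, and that $\mu_k(D)\to0$ for every $D\in\iI$.

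We have $\|\mu_k'\|\to0$. Indeed, otherwise there would be $\delta>0$ such that infinitely many $D_k$ contain a set from $\jJ$ of $\mu_k$-measure at least $\delta$. The normalized restrictions of the $\mu_k$ to these sets would contradict Lemma \ref{lem:J}.

The maps $C\mapsto\mu_k''(q^{-1}[C])$ define non-negative measures $\nu_k$ on $\fF$. Let $\rR$ be the ideal of $\fF$ generated by $G$. Then $\nu_k(R)\to0$ for every $R\in\rR$. On the other hand, since $D_k\in\iI$, there are $R_k\in\rR$ with $\nu_k(R_k)\to1$.

Pass to a subsequence along which $\nu_k\big(\bigvee_{j<k}R_j\big)<\frac14$ and $\nu_k(R_k)>\frac34$. The elements $H_k=R_k\sm\bigvee_{j<k}R_j$ form an antichain in $\rR$ with $\nu_k(H_k)>\frac12$. By Propositions \ref{prop:Fsat} and \ref{prop:sat}(2), applied with $A_k=H_k$, there is $B\in G\sub\rR$ with $\nu_k(B)>\frac12$ for every $k$. This is a contradiction.

\smallskip
\emph{Assume \CH.} Map the free elements of $X^*$ onto $Fin$. Propositions \ref{prop:solve}(2) and \ref{prop:hom} give a homomorphism $\varphi\colon\cC\to\wo$ which vanishes on finite sets and maps $\{\tilde g\colon g\in\Gamma\}$ onto $Fin$. By \eqref{eq:q}, for each $n$ the family
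\[\{q^{-1}[C]\sm D\colon C\in\cC,\ n\in\varphi(C),\ D\in\jJ\}\]
is contained in an ultrafilter $u_n$ on $Q$.

We have $q^{-1}[\tilde g]\in u_n$ if and only if $n\in\varphi(\tilde g)$. Hence every $u_n$ contains a member of $\iI$, while every member of $\iI$ belongs to only finitely many $u_n$. So the points $u_n\cap\aA_\iI$ of $St(\aA_\iI)$ differ from the point $\aA_\iI\sm\iI$ and converge to it. Thus (3) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
Start with a model in which \CH\ fails, and collapse $\mathfrak c$ to $\omega_1$ with countable conditions. No reals are added. So the ideal $\iI$ of Theorem \ref{thm:B}, its codes, and the truth values of formulas of second-order arithmetic are all unchanged. Yet $\aA_\iI$ has both properties in the ground model and neither of them in the extension.
\end{proof}

\section{Characterizations by countable families of elements}\label{sec:logic}

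If definability is not required, we may use a well-founded system and choose the vertex set freely. No assumption on $\mathfrak c$ is then needed.

\begin{proof}[Proof of Theorem \ref{thm:D}]
Fix a countably infinite graph block $W_0$ with the empty rule and with inputs in $W_0$. For an infinite set $V$, let $X(V)$ be the least set which includes $W_0$ and contains the formal triple $(\pi,c,e)$ whenever $\pi$ is a rule, $c\colon\omega\to X(V)$, and $e\in[V]^2$. This set is built in $\omega_1$ steps. It is a system: the triples with given $\pi$ and $c$ form a graph block with the rule $\pi$ and the inputs $c$.

Let $K(V)\sub2^{X(V)}$ be the compact space of all $\{0,1\}$-valued solutions, and let $\bB(V)$ be its algebra of clopen sets. Put $\bB_1=\bB(\omega_1)$ and $\bB_2=\bB(\omega_2)$.

The sets $\{v\in K(V)\colon v(w)=1\}$, $w\in X(V)$, generate $\bB(V)$, and by construction they form a $[V]^2$-saturated family. So $\bB_2$ has both properties, by Propositions \ref{prop:sat}(2) and \ref{prop:interp}.

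By Proposition \ref{prop:solve}(2), the system $X(\omega_1)$ has a solution $h$ in $\wo$ whose range is $Fin$. For $n\in\omega$, let $v_n(w)=1$ if and only if $n\in h(w)$. The $v_n$ are non-zero points of $K(\omega_1)$ which converge to the zero solution. So $\bB_1$ has neither property.

It remains to compare the two algebras. If $V\sub V'$, then $X(V)\sub X(V')$. We claim that the restriction map $K(V')\to K(V)$ is onto. Extend a given $v\in K(V)$ by recursion on the construction of $X(V')$. Give a new triple $(\pi,c,e)$ the value $\pi(s)$ if $v\circ c$ has an initial segment $s\in\dom\pi$, and the value $0$ otherwise. A relation violated by the extension would have $F\sub X(V)$. Its inputs would then lie in $X(V)$ as well, which is impossible. This proves the claim, so we may regard $\bB(V)$ as a subalgebra of $\bB(V')$.

By induction, every element of $X(V')$ involves only countably many points of $V'$. Hence every countable subset of $\bB(V')$ lies in $\bB(V)$ for some countably infinite $V\sub V'$.

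Consider the isomorphisms $\bB(V_1)\to\bB(V_2)$ induced by bijections between countably infinite sets $V_1\sub\omega_1$ and $V_2\sub\omega_2$. Each of them extends to another one whose domain and range contain any prescribed countable subsets of $\bB_1$ and $\bB_2$, respectively. By the usual back-and-forth induction on formulas (see \cite{Dic}), $\bB_1$ and $\bB_2$ satisfy the same sentences of $L_{\infty\omega_1}$.
\end{proof}

\begin{remark}
The algebra $\bB(V)$ is given by generators and relations, and its definition is absolute between models with the same countable sequences. Collapsing $\omega_2$ with countable conditions therefore destroys both properties of $\bB_2$. So, in \ZFC, neither property is preserved by all $\sigma$-closed forcing notions.
\end{remark}

\section{Open questions}

By design, the algebra of Theorem \ref{thm:A} separates the two properties only under \CH. In view of \cite{SZd}, it is natural to ask the following.

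\begin{question}
Does Martin's axiom imply that some Borel subalgebra of $\wo$ has the Grothendieck property but not the Nikodym property?
\end{question}

For a positive answer it would suffice to prove Theorem \ref{thm:tal} under Martin's axiom, and to omit the graph blocks of positive rank in Section \ref{sec:product}.

Corollary \ref{cor:C} leaves room for a characterization which holds under an additional axiom.

\begin{question}
Assume \CH. Is the set of codes of $\Fs$ ideals with the Nikodym property projective? What about the Grothendieck property?
\end{question}

Finally, we do not know how far Theorem \ref{thm:D} extends.

\begin{question}
Is there a cardinal $\kappa$ such that any two Boolean algebras satisfying the same sentences of $L_{\infty\kappa}$ either both have or both lack the Grothendieck property? Is there such a cardinal for the Nikodym property?
\end{question}

\end{document}
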